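\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathbb H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Betti Numbers and Genus of Stable Tropical Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
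Consider the stable intersection $\cI$ of $k$ tropical hypersurfaces in $\R^n$ and a general toric complete intersection $\bar X$ with the same Newton polytopes. Steffens and Theobald showed that the two have the same genus when $\cI$ is a smooth transversal curve. We prove an exact formula for $h^{0,q}(\bar X)-b_q(\cI)$ for all $k$ and $q$, with no assumption on smoothness, transversality or the dimensions of the polytopes. All its terms are non-negative. Hence $b_q(\cI)\le h^{0,q}(\bar X)$, and the case of equality is characterized. The formula also implies that the homology of $\cI$ is torsion-free. For the $t$-th dilates of full-dimensional polytopes, we show that the toric genus can be attained tropically up to an error $O(t^{n-1})$, and that this order is optimal for $2\le k\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of tropical geometry is that invariants of an algebraic variety can be read off from a polyhedral complex. For instance, the number of cycles of a smooth tropical plane curve is the genus of a general algebraic curve with the same Newton polygon. For arbitrary tropical varieties not even an inequality survives, since their Betti numbers can exceed the corresponding Hodge numbers \cite{BBL}.

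Our subject is the stable intersection $\cI$ of $k$ tropical hypersurfaces in $\R^n$ with Newton polytopes $P_1,\dots,P_k$. We compare it with a smooth compactification $\bar X$ of a general complete intersection in $(\C^*)^n$ with the same Newton polytopes. Extending work of Vigeland \cite{Vig}, Steffens and Theobald \cite{ST} proved that $b_1(\cI)$ is the genus of $\bar X$ if $k=n-1$, the $P_j$ are $n$-dimensional, and $\cI$ is connected, transversal and smooth. They also remark that an inequality remains for transversal curves which are not smooth.

The smooth case is now understood in much greater generality through tropical homology \cite{IKMZ,ARS}. In the presence of multiplicities, the closest results are due to Helm and Katz \cite{HK} and to Katz and Stapledon \cite{KS}. They bound the Betti numbers of a \emph{parameterizing complex}, which maps onto the tropical variety. Passing from this complex to the tropical variety itself requires connectedness assumptions on the initial degenerations. Exact lattice point formulas are given in \cite{KS} for hypersurfaces. For $n$-dimensional polytopes, Adiprasito \cite{Adi} shows that $\cI$ is homotopy equivalent to a wedge of spheres.

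This paper makes two contributions. The first removes all hypotheses from the theorem of Steffens and Theobald. For arbitrary tropical polynomials and every $q$, we write
\[
h^{0,q}(\bar X)-b_q(\cI)
\]
as a sum of non-negative terms, each the product of a lattice point count and a relative Betti number (Theorem~\ref{thm:main}). This gives $b_q(\cI)\le h^{0,q}(\bar X)$ together with the case of equality (Corollary~\ref{cor:ineq}). The formula holds over every field, so the homology of $\cI$ has no torsion. As in \cite{HK,KS} we use a toric degeneration. The new step is to split its cohomology according to the subsystem of equations from which a class originates.

The second contribution concerns the natural unconditional form of the theorem in \cite{ST}: is the toric genus the largest tropical genus that occurs for the given polytopes? This is false, and it can remain false after every dilation of the polytopes. It is true asymptotically, however, and we determine the worst-case order of the error for all intersections of positive dimension (Theorem~\ref{thm:asym}). For multiples of a single polytope, related asymptotic results were obtained from unimodular triangulations by Bertrand \cite{Ber}. Our construction applies to unrelated polytopes, where unimodular mixed subdivisions need not exist.

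Section~\ref{se:prelim} collects the background on tropical and toric intersections. In Section~\ref{se:toric} we express the cohomology of a toric intersection through lattice points. Section~\ref{se:main} contains the comparison theorem, and Section~\ref{se:max} treats the maximal genus.

\section{Preliminaries}\label{se:prelim}

\subsection{Families of lattice polytopes}
Let $B^+(F)$ be the number of lattice points in the relative interior of a lattice polytope $F$. Thus $B^+(F)=1$ if $F$ is a point. For a family $\bF=(F_1,\dots,F_k)$ and $J\subseteq[k]=\{1,\dots,k\}$, we write $\bF_J$ for the subfamily and $F_J=\sum_{j\in J}F_j$ for its Minkowski sum, with $F_\emptyset=\{0\}$. Following Khovanskii \cite{Kh16}, we call
\[
\delta(J)=\delta_\bF(J)=\dim F_J-|J|
\]
the \emph{defect} of $J$, and we call $\bF$ \emph{independent} if no defect is negative. The defect is submodular: $\delta(I\cap J)+\delta(I\cup J)\le\delta(I)+\delta(J)$.

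\subsection{Tropical intersections}
We refer to \cite{MS} for an introduction. Consider tropical polynomials
\[
f_j(x)=\max_{a\in A_j}\,(c_{j,a}+\langle a,x\rangle),\qquad j\in[k],
\]
with finite non-empty supports $A_j\subset\Z^n$, Newton polytopes $P_j=\conv A_j$ and hypersurfaces $X_j\subset\R^n$. Put $\bP=(P_1,\dots,P_k)$. Let $A_j(x)$ be the set of exponents attaining the maximum at $x$, and let $F_j(x)=\conv A_j(x)$. The defect function of the family $\bF(x)$ is denoted by $\delta_x$. As a set, the \emph{stable intersection} of the $X_j$ is
\[
\cI=\{x\in\R^n:\ \bF(x)\text{ is independent}\}
\]
(see \cite{JY} and \cite[\S4.6]{MS}). We write $\cI_I$ for the stable intersection of the $X_i$ with $i\in I$, so that $\cI_\emptyset=\R^n$.

The intersection is \emph{transversal} if $\dim F_{[k]}(x)=\sum_j\dim F_j(x)$ for all $x$. This holds for generic coefficients, and it implies $\cI_I=\bigcap_{i\in I}X_i$. A transversal intersection is \emph{smooth} if for all $x\in\cI$ the $F_j(x)$ are unimodular simplices and $F_{[k]}(x)$ is lattice equivalent to their product.

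\subsection{Subdivisions and duality}\label{ss:duality}
For $I\subseteq[k]$, the level sets of $x\mapsto\bF_I(x)$ are the cells of a polyhedral subdivision $\Sigma_I$ of $\R^n$. Cells are always relatively open, and $\Sigma=\Sigma_{[k]}$. A cell $\tau\in\Sigma_I$ is orthogonal to its dual polytope $F_I(\tau)$ and has complementary dimension. The polytopes $F_I(\tau)$ form the \emph{mixed subdivision} of $P_I$, and duality reverses the face relation. Each closure $\bar\tau$ is the product of the linear space $P_I^\perp$ and a pointed polyhedron. This polyhedron is bounded exactly if $F_I(\tau)$ meets the relative interior of $P_I$.

Let $U$ be a locally closed union of cells, and put $\partial U=\bar U\setminus U$. For a field $\K$ we set
\[
b_q(U)=\dim H^q(\bar U,\partial U;\K).
\]
For closed $U$ these are the usual Betti numbers. A complex of pointed polyhedra deformation retracts to its bounded part. So, for any subdivision into pointed polyhedra, $b_q(U)$ is computed by the cellular cochain complex $C^\bullet(U)$ with one generator for each bounded cell in $U$. For a single cell $\tau\in\Sigma_I$ we have
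\begin{equation}\label{eq:cell}
b_q(\tau)=\begin{cases}1&\text{if $F_I(\tau)$ meets $\operatorname{relint}P_I$ and } q=\dim P_I-\dim F_I(\tau),\\ 0&\text{otherwise,}\end{cases}
\end{equation}
because the boundary of an unbounded pointed polyhedron is contractible.

\subsection{Toric intersections}
Toric varieties are normal and defined over an algebraically closed field $\K$. They are Cohen--Macaulay. We use the following vanishing theorem, which holds in every characteristic.

\begin{prop}[see {\cite[Theorems 9.2.3 and 9.2.7]{CLS}, \cite{Mus}}]\label{prop:van}
Let $L$ be a globally generated line bundle with polytope $F$ on a complete toric variety $V$. The lattice points of $F$ give a basis of $H^0(V,L)$, and $H^q(V,L)=0$ for $q>0$. The space $H^q(V,L^{-1})$ has dimension $B^+(F)$ for $q=\dim F$ and vanishes otherwise.
\end{prop}

Take general complex Laurent polynomials with Newton polytopes $P_1,\dots,P_k$. Let $\bar X$ be the closure of their common zero set in a smooth projective toric variety whose fan refines the normal fans of the $P_j$. Then $\bar X$ is smooth, possibly disconnected or empty. We put
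\[
h^q(\bP)=h^{0,q}(\bar X)=\dim H^q(\bar X,\cO).
\]
If $1\le k\le n$ and all $P_j$ are $n$-dimensional, the \emph{toric genus} is
\begin{equation}\label{eq:genus}
\bar g(\bP)=\sum_{\emptyset\ne J\subseteq[k]}(-1)^{k-|J|}B^+(P_J).
\end{equation}
By Khovanskii \cite{Kh78}, this is the geometric genus $h^{n-k}(\bP)$ for $k<n$, and it is the number of points of $\bar X$ minus one for $k=n$. Accordingly, the \emph{tropical genus} $g(\cI)$ is the reduced Betti number of $\cI$ in degree $n-k$.

\section{Lattice points and the cohomology of a toric intersection}\label{se:toric}

Even if the $P_j$ are $n$-dimensional, the local families $\bF(x)$ are not. So we need a version of \eqref{eq:genus} for polytopes of any dimension. The use of the Koszul complex for this purpose goes back to \cite{Kh78}. It yields the number of components of $\bar X$ \cite{Kh16} and upper bounds for $h^q$ \cite{KK}. We need an exact decomposition that is compatible with restriction maps.

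\subsection{The primitive genus}
Fix a family $\bF$. Call $I\subseteq[k]$ \emph{saturated} if $\delta(J)\ge\delta(I)$ for all $J\supseteq I$. The set $[k]$ is saturated, and $\emptyset$ is saturated exactly if $\bF$ is independent. By submodularity,
\begin{equation}\label{eq:sat}
\delta(J\cap I)\le\delta(J)\qquad\text{for saturated $I$ and arbitrary $J$.}
\end{equation}
The next lemma is a standard property of submodular functions.

\begin{lemma}\label{lem:sat}
Every $J\subseteq[k]$ has a smallest saturated superset $\bar J$. If $I$ is saturated and $J\subseteq I$, then $\bar J=I$ if and only if
\begin{equation}\label{eq:cond}
\delta(J')>\delta(I)\quad\text{for all $J'$ with } J\subseteq J'\subsetneq I.
\end{equation}
\end{lemma}

\begin{proof}
If $I,I'$ are saturated and $J\supseteq I\cap I'$, then $\delta(J)\ge\delta(J\cap I)\ge\delta(I\cap I')$ by \eqref{eq:sat}. So $I\cap I'$ is saturated, and $\bar J$ exists.

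For $J\subseteq I$ we have $\bar J\subseteq I$ and $\delta(\bar J)\le\delta(I)$, so \eqref{eq:cond} forces $\bar J=I$. If \eqref{eq:cond} fails, choose $J'$ of minimal defect with $J\subseteq J'\subsetneq I$. For $J''\supseteq J'$ we get $\delta(J'')\ge\delta(J''\cap I)\ge\delta(J')$. Hence $J'$ is saturated and $\bar J\ne I$.
\end{proof}

\begin{defini}
The \emph{primitive genus} of an independent family $\bF_I$ is
\[
\gamma(\bF_I)=\sum_J(-1)^{\delta(J)-\delta(I)}B^+(F_J),
\]
where the sum runs over all $J\subseteq I$ that satisfy \eqref{eq:cond}.
\end{defini}

The empty family has $\gamma=1$. If $\dim F_I=\sum_{i\in I}\dim F_i$, then only $J=I$ occurs, and $\gamma(\bF_I)=B^+(F_I)$. For a non-empty family of $n$-dimensional polytopes, $\gamma$ is the toric genus \eqref{eq:genus}.

\subsection{The Koszul complex}
Let $V$ be a proper scheme over $\K$ with line bundles $L_j$ and sections $s_j\in H^0(V,L_j)$ for $j\in[k]$. Put $L_J=\bigotimes_{j\in J}L_j$. The Koszul complex $K_I$ of $(s_i)_{i\in I}$ has one summand $L_J^{-1}$ in degree $-|J|$ for each $J\subseteq I$. It is a subcomplex of $K=K_{[k]}$. Projection to its leftmost term gives a map on hypercohomology
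\[
e_I:\ \HH^{\delta(I)}(V,K_I)\longrightarrow H^{\dim F_I}(V,L_I^{-1}).
\]

\begin{lemma}\label{lem:koszul}
Let $\bF$ be independent, and assume the following for all $I\subseteq[k]$.
\begin{enumerate}
\item[(a)] $H^q(V,L_I^{-1})$ has dimension $B^+(F_I)$ for $q=\dim F_I$ and vanishes otherwise.
\item[(b)] $\HH^q(V,K_I)=0$ for $q>\delta(I)$.
\end{enumerate}
For each saturated $I$ let $\Gamma_I$ be any complement of $\ker e_I$. Then $\dim\Gamma_I=\gamma(\bF_I)$, and the inclusions $K_I\subseteq K$ induce isomorphisms
\[
\bigoplus_{I\text{ saturated},\ \delta(I)=q}\Gamma_I\ \cong\ \HH^q(V,K).
\]
\end{lemma}

\begin{proof}
For saturated $I$, let $K_I^-$ be the sum of the $K_{I'}$ over all saturated $I'\subsetneq I$. The quotient $Q_I=K_I/K_I^-$ consists of the $L_J^{-1}$ with $\bar J=I$. Adding the $K_{I'}$ in order of increasing $|I'|$ gives a filtration of $K_I^-$ with quotients $Q_{I'}$. In the same way, $K$ has a filtration whose quotients are all the $Q_I$.

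We show by induction on $|I|$ that $\HH^*(Q_I)$ is concentrated in degree $\delta(I)$ and that $\Gamma_I$ maps isomorphically onto it. A saturated $I'\subsetneq I$ has $\delta(I')\le\delta(I)$, so by induction $\HH^q(K_I^-)=0$ for $q>\delta(I)$. With (b), the long exact sequence shows that $\HH^q(Q_I)=0$ for $q>\delta(I)$ and that
\begin{equation}\label{eq:onto}
\HH^{\delta(I)}(K_I)\longrightarrow\HH^{\delta(I)}(Q_I)
\end{equation}
is surjective.

By (a), a summand $L_J^{-1}$ contributes to hypercohomology only in degree $\delta(J)$. By Lemma~\ref{lem:sat}, all summands of $Q_I$ other than $L_I^{-1}$ have $\delta(J)>\delta(I)$. Hence $\HH^q(Q_I)=0$ for $q<\delta(I)$, and $\HH^{\delta(I)}(Q_I)$ injects into $H^{\dim F_I}(L_I^{-1})$. So \eqref{eq:onto} has the same kernel as $e_I$, which completes the induction. Taking the Euler characteristic of $Q_I$ gives $\dim\Gamma_I=\gamma(\bF_I)$.

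Finally, let $K'\subset K''$ be the step of the filtration of $K$ with quotient $Q_I$. Since $K_I\subseteq K''$, the long exact sequence splits as $\HH^*(K'')=\HH^*(K')\oplus\Gamma_I$. The assertion follows.
\end{proof}

\subsection{The toric genus for arbitrary polytopes}\label{ss:toric}
Now let $V$ be a complete toric variety, and let $L_j$ be globally generated with polytope $F_j$. Let $s_j$ be a general linear combination of a set of monomials that includes the vertices of $F_j$. These linear systems have no base points, so any $r$ of the $s_j$ cut each torus orbit in codimension $r$ or not at all. Therefore $K$ resolves $\cO_Z$, where $Z$ is the common zero scheme of the $s_j$.

Let $W_I$ be the projective toric variety of the polytope $F_I$, and let $\pi_I:V\to W_I$ be the natural morphism. For $i\in I$, both $L_i$ and $s_i$ are pulled back from $W_I$. There they define a complete intersection $Y_I$, which is empty or has dimension $\delta(I)$. It depends only on $\bF_I$ and on the coefficients of the $s_i$, and not on $V$.

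Proposition~\ref{prop:van}, applied to high powers of $L_I$ on $V$ and on $W_I$, shows that $R\pi_{I*}\cO_V=\cO_{W_I}$. So pullback gives isomorphisms
\begin{equation}\label{eq:pull}
H^q(W_I,L_J^{-1})\cong H^q(V,L_J^{-1})\quad(J\subseteq I),\qquad H^q(Y_I,\cO)\cong\HH^q(V,K_I).
\end{equation}
They are compatible with $e_I$, so we may choose $\Gamma_I$ inside $H^{\delta(I)}(Y_I,\cO)$, independently of $V$.

\begin{prop}\label{prop:dec}
If $\bF$ is not independent, then $Z$ is empty. Otherwise
\[
H^q(Z,\cO)=\bigoplus_{I\text{ saturated},\ \delta(I)=q}\pi_I^*\Gamma_I ,
\]
where $\pi_I^*$ is injective on $\Gamma_I$ and $\dim\Gamma_I=\gamma(\bF_I)$.
\end{prop}

\begin{proof}
If $\delta(I)<0$, then $Y_I$ is empty, and so is $Z$. Otherwise Lemma~\ref{lem:koszul} applies, since (a) is Proposition~\ref{prop:van} and (b) follows from \eqref{eq:pull}.
\end{proof}

In particular, $\gamma\ge0$ for every independent family. For independent $\bP$ we obtain
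\begin{equation}\label{eq:hq}
h^q(\bP)=\sum_{I\text{ saturated},\ \delta_\bP(I)=q}\gamma(\bP_I).
\end{equation}

Call a lattice point of $F_{[k]}$ \emph{indecomposable} if there is no $j$ for which it is the sum of a lattice point of $F_j$ and a lattice point of $F_{[k]\setminus\{j\}}$.

\begin{lemma}\label{lem:pos}
\textup{(i)} For independent $\bF$ we have $\gamma(\bF)>0$ if and only if $B^+(F_{[k]})>0$.

\textup{(ii)} If the relative interior of $F_{[k]}$ contains $r>0$ indecomposable points, then $\bF$ is independent and $\gamma(\bF)\ge r$.
\end{lemma}

\begin{proof}
Take $\K=\C$ and $V$ smooth of dimension $\dim F_{[k]}$, and put $L=L_{[k]}$. Then $Z$ is smooth, and its intersection with the torus is dense in it. If $\bF$ is independent, then $Z\ne\emptyset$ because $\Gamma_\emptyset\ne0$. By Serre duality and the self-duality of $K$, the transpose of $e_{[k]}$ is then the restriction map
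\[
H^0(V,\omega_V\otimes L)\longrightarrow H^0(Z,(\omega_V\otimes L)|_Z).
\]
The source is spanned by the monomials in the relative interior of $F_{[k]}$. So $\gamma(\bF)$ is the dimension of the space of functions that these monomials span on the torus part of $Z$. A monomial has no zeros there, which proves (i).

For any $\bF$, the terms of $K\otimes L$ have no higher cohomology. So a section of $L$ that vanishes on $Z$ has the form $\sum_js_jt_j$ with $t_j\in H^0(V,L_{[k]\setminus\{j\}})$. No indecomposable monomial occurs in such a sum. Hence the indecomposable monomials are linearly independent on $Z$. If there is one, then $Z\ne\emptyset$, so $\bF$ is independent, and (ii) follows.
\end{proof}

\section{The Betti numbers of a tropical intersection}\label{se:main}

\subsection{The comparison theorem}
Let $\mathcal T_I$ be the set of cells of $\Sigma_I$ contained in $\cI_I$. We regard the $\mathcal T_I$ as disjoint, so that $\tau\in\mathcal T_I$ determines $I$. For such $\tau$ put
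\[
\gamma(\tau)=\gamma(\bF_I(\tau)),\qquad \delta(\tau)=\dim F_I(\tau)-|I|,
\]
\[
U_\tau=\{x\in\tau:\ I\text{ is saturated for }\bF(x)\}.
\]
Thus $\delta(\tau)$ is the codimension of $\tau$ in $\cI_I$. Geometrically, $U_\tau$ is the stable intersection, inside $\tau$, of the hypersurfaces of the restrictions $f_j|_\tau$ with $j\notin I$.

The set $U_\tau$ is a union of cells of $\Sigma$. It is closed in $\tau$, since $\delta_x(J)$ is upper semicontinuous in $x$. By \eqref{eq:sat} it is contained in $\cI$. For $I=\emptyset$ we have $\tau=\R^n$, $\gamma(\tau)=1$, $\delta(\tau)=0$ and $U_\tau=\cI$.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_k$ be arbitrary tropical polynomials. For every $q$, and for Betti numbers over any field,
\begin{equation}\label{eq:main}
h^q(\bP)=b_q(\cI)+\sum_{\emptyset\ne I\subseteq[k]}\ \sum_{\tau\in\mathcal T_I}\gamma(\tau)\,b_{q-\delta(\tau)}(U_\tau).
\end{equation}
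\end{theorem}

\begin{remark}
For a transversal intersection the terms simplify to $\gamma(\tau)=B^+(F_I(\tau))$ and $U_\tau=\tau\cap\cI$.
\end{remark}

The proof occupies Sections~\ref{ss:deg}--\ref{ss:torside}. We first draw some consequences.

\begin{cor}\label{cor:ineq}
The group $H_q(\cI;\Z)$ is free of rank at most $h^q(\bP)$. Its rank equals $h^q(\bP)$ if and only if $b_{q-\delta(\tau)}(U_\tau)=0$ for all $I\ne\emptyset$ and all $\tau\in\mathcal T_I$ with $B^+(F_I(\tau))>0$.
\end{cor}

\begin{proof}
The statements on the rank follow from \eqref{eq:main} and Lemma~\ref{lem:pos}(i). When the field is changed from $\mathbb Q$ to $\mathbb F_p$, no term on the right of \eqref{eq:main} decreases, and the left side stays the same. So $b_q(\cI)$ is unchanged for all $q$ and $p$. By the universal coefficient theorem there is no torsion.
\end{proof}

In particular, equality holds for all $q$ if $B^+(F_I(x))=0$ for all $x\in\cI$ and $I\ne\emptyset$. Smooth intersections satisfy this condition, so the theorem of \cite{ST} is a special case. The condition does not require transversality.

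For full-dimensional polytopes the correction terms are face counts. Put $\chi(\tau)=\sum_\sigma(-1)^{\dim\sigma}$, where $\sigma$ runs over the bounded cells of $\Sigma$ in $U_\tau$.

\begin{cor}\label{cor:full}
Let $1\le k\le n$ and let all $P_j$ be $n$-dimensional. Then $\cI$ has reduced homology only in degree $n-k$, and
\[
\bar g(\bP)=g(\cI)+\sum_{\emptyset\ne I\subseteq[k]}\ \sum_{\tau\in\mathcal T_I}\gamma(\tau)\,|\chi(\tau)|.
\]
\end{cor}

\begin{proof}
Only $\emptyset$ and $[k]$ are saturated for $\bP$. In \eqref{eq:hq} they contribute $1$ in degree $0$ and $\bar g(\bP)$ in degree $n-k$. Since all $U_\tau$ lie in $\cI$, \eqref{eq:main} shows that $\cI\ne\emptyset$. After subtracting $1$ from $h^0(\bP)$ and from $b_0(\cI)$, all terms of \eqref{eq:main} must vanish for $q\ne n-k$. So if $I\neq\emptyset$ and $\gamma(\tau)>0$, then $U_\tau$ has at most one non-zero Betti number, and it equals $|\chi(\tau)|$.
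\end{proof}

\begin{example}
For a plane curve, a bounded edge of multiplicity $m$ contributes $m-1$, and a vertex contributes the number of interior lattice points of its dual polygon. For a non-transversal example, take $f_1=f_2=\max(0,2x_1,2x_2)$ in $\R^2$. Then $\cI=\{0\}$, and $U_\tau=\emptyset$ whenever $|I|=1$. For $I=\{1,2\}$ the origin has $\gamma=3$. So \eqref{eq:main} reads $4=1+3$.
\end{example}

\subsection{The degeneration}\label{ss:deg}
We construct a union $V_0$ of toric varieties and show that both sides of \eqref{eq:main} equal $\dim\HH^q(V_0,K)$. Betti numbers depend only on the characteristic, so we may assume that the field $\K$ is algebraically closed.

The right side of \eqref{eq:main} depends only on the face poset of $\Sigma$, labelled by the sets $A_j(x)$. The coefficient vectors giving a fixed labelled poset form a relatively open rational cone, namely a secondary cone of the Cayley configuration (see \cite{DRS}). So we may assume that the $c_{j,a}$ are rational.

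Choose a simplicial rational fan with support $\R^n\times\R_{\ge0}$ on whose cones all functions
\[
(x,r)\longmapsto\max_{a\in A_j}\,(\langle a,x\rangle+c_{j,a}r)
\]
are linear. Its slice at $r=1$ is a refinement $\Sigma'$ of $\Sigma$ into pointed polyhedra, and the bounded cells of $\Sigma'$ are simplices. Multiplying all coefficients by a positive integer dilates these complexes. So we may assume that the coefficients and the vertices of $\Sigma'$ are integral. For the rest of the proof, $\sigma$ and $\sigma'$ denote bounded cells of $\Sigma'$, and the complexes $C^\bullet(U)$ refer to $\Sigma'$.

On the toric variety of this fan, the $j$-th function defines a line bundle $L_j$, generated by the monomials $(a,c_{j,a})$ with $a\in A_j$. (We use outer normals.) Let $s_j$ be a general linear combination of these monomials, and let $K$ be the Koszul complex.

Each $\sigma$ gives a complete orbit closure $V_\sigma$. Since $\sigma$ has integral vertices, forgetting the last coordinate identifies the character lattice of $V_\sigma$ with $\Z^n\cap\sigma^\perp$. The monomial $(a,c_{j,a})$ is non-zero on $V_\sigma$ exactly if $a\in A_j(\sigma)$. So on $V_\sigma$ we are in the situation of Section~\ref{ss:toric} for the family $\bF(\sigma)$, up to translations. Let $Z_\sigma\subseteq V_\sigma$ be the zero scheme of the $s_j$.

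Let $V_0$ be the reduced union of all $V_\sigma$. There is an exact sequence
\begin{equation}\label{eq:MV}
0\to\cO_{V_0}\to\bigoplus_{\dim\sigma=0}\cO_{V_\sigma}\to\bigoplus_{\dim\sigma=1}\cO_{V_\sigma}\to\cdots.
\end{equation}
Indeed, on an affine toric chart the sequence is graded by monomials. The part belonging to one monomial is zero, or it is the augmented cochain complex of the simplex formed by the vertices $v$ for which the monomial is non-zero on $V_v$.

For $\tau\in\Sigma_I$, the schemes $Y_I\subseteq W_I$ of Section~\ref{ss:toric} are the same for all $\sigma\subseteq\tau$. We denote them by $Y_\tau\subseteq W_\tau$, and we write $\pi_\sigma:V_\sigma\to W_\tau$ for the natural morphism. All these morphisms are given by the same sections of a power $L_I^N$, namely the lifted lattice points of $NF_I(\tau)$. Suppose that $\sigma\subseteq\tau$ is a face of $\sigma'$, so that $V_{\sigma'}\subseteq V_\sigma$. There are two cases.
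\begin{enumerate}
\item[(R1)] If $\sigma'\subseteq\tau$, then $\pi_\sigma$ restricts to $\pi_{\sigma'}$.
\item[(R2)] Otherwise $F_I(\sigma')$ is a proper face of $F_I(\tau)$. Then some of these sections vanish on $V_{\sigma'}$, so $\pi_\sigma(V_{\sigma'})$ misses the dense torus of $W_\tau$.
\end{enumerate}

\subsection{The tropical side of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:trop}
We have $\dim\HH^q(V_0,K)=\sum_{I\subseteq[k]}\sum_{\tau\in\mathcal T_I}\gamma(\tau)\,b_{q-\delta(\tau)}(U_\tau)$.
\end{lemma}

\begin{proof}
For a scheme $Z$, let $G^\bullet(Z)$ be the complex of global sections of the cosimplicial Godement resolution of $\cO_Z$ (see \cite{God}). It computes $H^*(Z,\cO)$, it is a contravariant functor of $Z$, and it turns closed immersions into surjections. Tensoring \eqref{eq:MV} with $K$ shows that $\HH^*(V_0,K)$ is the total cohomology of the double complex
\[
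D^{r,p}=\bigoplus_{\dim\sigma=r}G^p(Z_\sigma).
\]

Fix $\tau\in\mathcal T_I$, put $p=\delta(\tau)$, and choose $\Gamma_\tau\subseteq H^p(Y_\tau,\cO)$ as in Section~\ref{ss:toric}. It has dimension $\gamma(\tau)$. Call $(\sigma,\sigma')$ an \emph{exit} if $\sigma$ is a face of $\sigma'$, $\sigma\subseteq U_\tau$ and $\sigma'\not\subseteq U_\tau$. We claim that
\begin{equation}\label{eq:exit}
\dim\pi_\sigma(Z_{\sigma'})<p\qquad\text{for every exit.}
\end{equation}
If $\sigma'\not\subseteq\tau$, this follows from (R2), because $Y_\tau$ meets every orbit of $W_\tau$ properly. If $\sigma'\subseteq\tau$, then $I$ is not saturated for $\bF(\sigma')$, so some $J\supset I$ has defect less than $p$. By (R1), the map $Z_{\sigma'}\to Y_\tau$ factors through the scheme $Y_J$ belonging to $\bF(\sigma')$, whose dimension is less than $p$. This proves \eqref{eq:exit}.

Let $Y'\subseteq Y_\tau$ be the scheme-theoretic image of the disjoint union of the $Z_{\sigma'}$ over all exits. By \eqref{eq:exit} we have $H^p(Y',\cO)=0$. Since $G^\bullet(Y_\tau)\to G^\bullet(Y')$ is surjective, every class in $\Gamma_\tau$ is represented by a cocycle whose restriction to $Y'$ is the zero cochain. Choose such representatives $\tilde\alpha$, depending linearly on $\alpha\in\Gamma_\tau$, and define
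\[
\Gamma_\tau\otimes C^r(U_\tau)\longrightarrow D^{r,p},\qquad \alpha\otimes\sigma\longmapsto\pi_\sigma^*\tilde\alpha\in G^p(Z_\sigma).
\]
If $\sigma$ is a face of $\sigma'$, the restriction of $\pi_\sigma^*\tilde\alpha$ to $Z_{\sigma'}$ is $\pi_{\sigma'}^*\tilde\alpha$ for $\sigma'\subseteq U_\tau$, and it is zero otherwise. So this is a morphism of double complexes, where the source sits in row $p$ and has zero vertical differential.

Now take the direct sum over all $I$ and $\tau$. If $\sigma\not\subseteq\cI$, then $\sigma$ lies in no $U_\tau$, and $Z_\sigma$ is empty. If $\sigma\subseteq\cI$, then the $\tau$ with $\sigma\subseteq U_\tau$ correspond bijectively to the saturated sets of $\bF(\sigma)$. By Proposition~\ref{prop:dec}, the morphism is therefore an isomorphism on the cohomology of each column. Hence it is an isomorphism on total cohomology.
\end{proof}

\subsection{The toric side of Theorem~\ref{thm:main}}\label{ss:torside}
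If $\bP$ is not independent, then $\bar X$, $\cI$ and all $U_\tau$ are empty, and \eqref{eq:main} is trivial. Otherwise the theorem follows from Lemma~\ref{lem:trop} and the next lemma.

\begin{lemma}
If $\bP$ is independent, then $\dim\HH^q(V_0,K)=h^q(\bP)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hq}, it suffices to verify the hypotheses of Lemma~\ref{lem:koszul} for $V_0$ and $\bP$.

(a) Tensoring \eqref{eq:MV} with $L_I^{-1}$ gives a spectral sequence
\[
E_1^{r,p}=\bigoplus_{\dim\sigma=r}H^p(V_\sigma,L_I^{-1})\ \Longrightarrow\ H^{r+p}(V_0,L_I^{-1}).
\]
For $\sigma\subseteq\tau\in\Sigma_I$, \eqref{eq:pull} identifies the summand of $\sigma$ with $H^p(W_\tau,L_I^{-1})$. This space has dimension $B^+(F_I(\tau))$ for $p=\dim F_I(\tau)$ and vanishes otherwise. Distinct cells of $\Sigma_I$ of the same dimension are not incident. So, by (R1), row $p$ of $E_1$ is the direct sum of $B^+(F_I(\tau))$ copies of $C^\bullet(\tau)$ over all $\tau$ with $\dim F_I(\tau)=p$.

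By \eqref{eq:cell}, $E_2$ is concentrated in total degree $\dim P_I$. Its dimension is the sum of $B^+(F_I(\tau))$ over the interior cells of the mixed subdivision of $P_I$, which is $B^+(P_I)$.

(b) Apply Lemma~\ref{lem:trop} to the subsystem $(f_i)_{i\in I}$, with the same $V_0$. It gives
\[
\dim\HH^q(V_0,K_I)=\sum_{J\subseteq I}\sum_{\tau\in\mathcal T_J}\gamma(\tau)\,b_{q-\delta(\tau)}(U'_\tau),
\]
where $U'_\tau$ is formed with respect to the subsystem. This set is a union of cells $\rho\in\Sigma_I$ with $\dim F_I(\rho)-|I|\ge\delta(\tau)$. Modulo the common lineality space $P_I^\perp$, such a cell has dimension
\[
\dim P_I-\dim F_I(\rho)\le\delta_\bP(I)-\delta(\tau).
\]
Hence all terms vanish for $q>\delta_\bP(I)$.
\end{proof}

\section{The maximal genus for given Newton polytopes}\label{se:max}

In this section $1\le k\le n$, and all $P_j$ are $n$-dimensional. Let $g_{\max}(\bP)$ be the maximum of $g(\cI)$ over all tropical polynomials with Newton polytopes $\bP$. By Corollary~\ref{cor:full}, $g_{\max}(\bP)\le\bar g(\bP)$.

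For positive integers $t$, put $t\bP=(tP_1,\dots,tP_k)$. Then $\bar g(t\bP)$ is a polynomial in $t$ of degree exactly $n$. Its leading coefficient $\sum_J(-1)^{k-|J|}\vol(P_J)$ is a positive combination of mixed volumes (see \cite{ST,HJST}).

\begin{theorem}\label{thm:asym}
\textup{(i)} For every $\bP$ we have $\bar g(t\bP)-g_{\max}(t\bP)=O(t^{n-1})$, and this is achieved by transversal intersections. In particular, $g_{\max}(t\bP)/\bar g(t\bP)\to1$.

\textup{(ii)} For $2\le k\le n-1$ there is a family $\bP$ with $\bar g(t\bP)-g_{\max}(t\bP)\ge t^{n-1}$ for all $t\ge1$.
\end{theorem}

\begin{remark}
For $k=1$ the difference is zero, by Proposition~\ref{prop:gap} below applied to strictly concave coefficients on $P_1\cap\Z^n$. For $k=n\ge2$ we do not determine the optimal order. Some assumption on the dimensions is needed in (i). For the segments from $0$ to $(t,t)$ and to $(t,-t)$ there are $2t^2$ complex solutions, but at most $t^2$ tropical ones.
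\end{remark}

\subsection{The difference of the genera via lattice points}
For $k=n$, Bihan \cite{Bih} bounded the number of transversal tropical solutions in terms of sumsets of the supports. The lower bound in the next statement is an obstruction of a similar kind.

\begin{prop}\label{prop:gap}
The difference $\bar g(\bP)-g(\cI)$ is at least the number of indecomposable interior lattice points of $P_{[k]}$. For a transversal intersection, it is at most the number of interior lattice points of $P_{[k]}$ that are not vertices of the mixed subdivision.
\end{prop}

\begin{proof}
An indecomposable interior point of $P_{[k]}$ lies in the relative interior of $F_{[k]}(\tau)$ for a bounded cell $\tau\in\Sigma$, and it is indecomposable for $\bF(\tau)$ as well. If $r>0$ such points belong to $\tau$, then $\tau\in\mathcal T_{[k]}$ and $\gamma(\tau)\ge r$ by Lemma~\ref{lem:pos}(ii). Moreover $U_\tau=\tau$, so $|\chi(\tau)|=1$. Corollary~\ref{cor:full} gives the lower bound.

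Now let the intersection be transversal. For $J\ne\emptyset$, let $v(J)$ be the number of bounded $n$-cells of $\Sigma_J$, that is, the number of interior vertices of the mixed subdivision of $P_J$. The union $\bigcup_{j\in J}X_j$ is the $(n-1)$-skeleton of $\Sigma_J$, so its reduced Euler characteristic is $(-1)^{n-1}v(J)$. Inclusion--exclusion and the first statement of Corollary~\ref{cor:full} give
\[
g(\cI_I)=\sum_{\emptyset\ne J\subseteq I}(-1)^{|I|-|J|}\,v(J).
\]
Comparing with \eqref{eq:genus} and summing over $I$, we obtain
\[
\sum_{\emptyset\ne I\subseteq[k]}\bigl(\bar g(\bP_I)-g(\cI_I)\bigr)=B^+(P_{[k]})-v([k]).
\]
All summands are non-negative, which proves the upper bound.
\end{proof}

\begin{example}
Let $P_1$ be the standard simplex in $\R^3$, and let $P_2$ be the unimodular simplex with vertices $0$, $(2,2,3)$, $(1,0,0)$ and $(0,-1,-1)$. The point
\[
(1,1,1)=\tfrac1{10}(4,4,1)+\tfrac3{10}(2,2,3)
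\]
is interior to $P_1+P_2$ and is not the sum of a vertex of $P_1$ and a vertex of $P_2$. So $g(\cI)<\bar g(\bP)$ for all coefficients, although both surfaces are smooth and in general meet transversally. Thus smoothness in the theorem of \cite{ST} has to be required of the intersection, and not only of the individual hypersurfaces.
\end{example}

\subsection{The lower bound in Theorem~\ref{thm:asym}}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\textup{(ii)}]
Partition $[n-1]$ into non-empty sets $S_1,\dots,S_k$. Let $C_j\subset\R^{n-1}$ be the unit cube in the coordinates $S_j$, and put
\[
P_j=\conv\bigl(C_j\times\{0\}\ \cup\ [1,2]^{n-1}\times\{3\}\bigr).
\]
If $J\ne[k]$, there is an index $i\in[n-1]$ outside $\bigcup_{j\in J}S_j$, and $x_n\le3x_i\le2x_n$ holds on $tP_J$. So $tP_J$ has no lattice point with $x_n=1$. Since $k\ge2$ and $x_n\ge0$ on all $P_j$, every lattice point of $tP_{[k]}$ with $x_n=1$ is indecomposable.

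The polytope $tP_{[k]}$ contains $[0,t]^{n-1}\times\{0\}$ and $[kt,2kt]^{n-1}\times\{3kt\}$. So its slice at $x_n=1$ contains $[\frac13,t+\frac13]^{n-1}$, and the $t^{n-1}$ points of $\{1,\dots,t\}^{n-1}\times\{1\}$ are interior. Now apply Proposition~\ref{prop:gap}.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:asym}}
We need mixed subdivisions in which almost all lattice points are vertices. The difficulty is that the summands of a cell $F_1+\dots+F_k$ may generate a proper sublattice, and dilation does not change its index. We therefore also use lattice points near the summands.

\begin{lemma}\label{lem:local}
Let $F_1,\dots,F_k$ be lattice polytopes with $\dim F_{[k]}=\sum_j\dim F_j=n$. There is a constant $C$ such that for every positive integer $u$ there are finite sets $A_j\subset\Z^n$ and functions $w_j:A_j\to\R$ with the following properties.
\begin{enumerate}
\item Every point of $A_j$ has distance at most $C$ from $uF_j$.
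\item $\prod_j|A_j|=u^n\vol(F_{[k]})+O(u^{n-1})$.
\item For every $(a_1,\dots,a_k)\in A_1\times\dots\times A_k$ there is an $x\in\R^n$ such that, for all $j$, the point $a_j$ is the unique maximizer of $w_j(a)+\langle a,x\rangle$ on $A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
After lattice translations, $F_j$ contains $0$ and spans a subspace $H_j$, with $\R^n=H_1\oplus\dots\oplus H_k$. Let $p_j$ be the projection to $H_j$. Put $E_j=H_j\oplus\dots\oplus H_k$, $E_{k+1}=0$ and $\Lambda_j=p_j(\Z^n\cap E_j)$.

Take a basis of $\Z^n$ adapted to the flag $(E_j)$, and apply $p_j$ to the basis vectors in $E_j\setminus E_{j+1}$. This is a unipotent transformation, and it yields a basis of $\Lambda=\bigoplus_j\Lambda_j$. So $\Lambda$ is a lattice of determinant one.

The lattice $\Z^n\cap E_{j+1}$ has full rank in $E_{j+1}$. Hence there is a constant $C$ such that every $\lambda\in\Lambda_j$ has a preimage $a(\lambda)\in\Z^n\cap E_j$ under $p_j$ with $|a(\lambda)-\lambda|\le C$. Let $A_j=\{a(\lambda):\lambda\in\Lambda_j\cap uF_j\}$. Then (1) holds, and $\prod_j|A_j|=|\Lambda\cap uF_{[k]}|$ gives (2).

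For small $\varepsilon>0$ put $w_j(a(\lambda))=-\varepsilon^j|\lambda|^2/2$. Given $a_j=a(\mu_j)$ for $j\in[k]$, define $x$ by $\langle a,x\rangle=\sum_i\varepsilon^i\langle p_i(a),\mu_i\rangle$. Since $p_i$ vanishes on $E_j$ for $i<j$, we have on $A_j$
\[
w_j(a(\lambda))+\langle a(\lambda),x\rangle=\varepsilon^j\bigl(\langle\lambda,\mu_j\rangle-|\lambda|^2/2\bigr)+O(\varepsilon^{j+1}).
\]
The leading term has its unique maximum at $\lambda=\mu_j$. For fixed $u$ there are only finitely many tuples, so (3) holds for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\textup{(i)}]
Fix tropical polynomials $\psi_1,\dots,\psi_k$ with Newton polytopes $\bP$, rational coefficients and transversal intersection. After scaling the coefficients, the set $S$ of vertices of their subdivision of $\R^n$ lies in $\Z^n$. The dual polytopes $F_1(y)+\dots+F_k(y)$, $y\in S$, tile $P_{[k]}$. Lemma~\ref{lem:local} applies to each of them, and gives sets $A_{j,y}$ and functions $w_{j,y}$ with a common constant $C$.

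Fix an integer $R>C$ and put $\ell_y(x)=R(2\langle y,x\rangle-|y|^2)$. For distinct $y,z\in S$ we have
\begin{equation}\label{eq:sep}
\ell_y(y)-\ell_z(y)=R|y-z|^2>C|y-z|.
\end{equation}
For $\eta>0$ define tropical polynomials
\[
f_j(x)=\max_{z\in S}\ \max_{a\in A_{j,z}}\ \bigl(\ell_z(x)+u\psi_j(z)+\langle a,x-z\rangle+\eta\,w_{j,z}(a)\bigr).
\]

First put $\eta=0$ and $x=y\in S$. All terms with $z=y$ have the value $\ell_y(y)+u\psi_j(y)$. For a term with $z\ne y$, write $a=ua'+e$ with $a'\in F_j(z)$ and $|e|\le C$. By convexity, $\psi_j(z)+\langle a',y-z\rangle\le\psi_j(y)$. So this term is at most $\ell_z(y)+u\psi_j(y)+C|y-z|$, which is strictly smaller by \eqref{eq:sep}.

Now take $y\in S$ and a tuple $(a_j)\in\prod_jA_{j,y}$, and let $x'$ be the point given by Lemma~\ref{lem:local}(3). For small $\eta$, only terms with $z=y$ can attain the maximum at $y+\eta x'$. Up to a common summand they equal $\eta(w_{j,y}(a)+\langle a,x'\rangle)$. So for every $j$, the term $(y,a_j)$ is the unique maximal term of $f_j$ at this point. Different choices of $y$ and $(a_j)$ thus give different $n$-cells of the subdivision defined by $f_1,\dots,f_k$. The number of these cells is
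\begin{equation}\label{eq:count}
\sum_{y\in S}\prod_j|A_{j,y}|=u^n\vol(P_{[k]})+O(u^{n-1}).
\end{equation}

The exponents $a+2Rz$ of $f_j$ lie within distance $C'=C+2R\max_{z\in S}|z|$ of $uP_j$. Since the $P_j$ are $n$-dimensional, there are an integer $t_0$ and lattice points $m_j$ such that $t_0P_j$ contains the ball of radius $C'$ around $m_j$. For $t>t_0$ take $u=t-t_0$ and add $\langle m_j,x\rangle$ to $f_j$. Then all exponents lie in $tP_j$.

Finally, add the missing vertices of $tP_j$ with very negative coefficients, and perturb all coefficients slightly so that the intersection is transversal. This preserves the finitely many strict inequalities above. So the mixed subdivision of $tP_{[k]}$ has at least as many vertices as counted in \eqref{eq:count}. As $tP_{[k]}$ has $t^n\vol(P_{[k]})+O(t^{n-1})$ lattice points, only $O(t^{n-1})$ of them are not vertices. Proposition~\ref{prop:gap} completes the proof.
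\end{proof}

\end{document}
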